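\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand\RR{\mathbb R}
\newcommand\Tmin{\mathbb T_{\min}}
\newcommand\1{\mathbf 1}
\newcommand\envelope{\mathcal E}
\DeclareMathOperator{\thalf}{thalf}
\DeclareMathOperator{\tcone}{tcone}
\DeclareMathOperator{\conv}{conv}

\title{Acyclic digraphs and pure tropical cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Joswig and Loho proved that tropical half-spaces with apices in general position intersect in a pure and
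  full-dimensional tropical cone, as conjectured by Develin and Yu.  We give a short proof from the definitions.
  The ties at a feasible point form an acyclic digraph on the coordinates, and a topological numbering of this
  digraph, read as a vector, points into the interior of the cone.  The proof needs less than general position,
  and the weaker hypothesis is exactly the one under which every subsystem can be solved strictly near each of its
  solutions.
\end{abstract}

\section{Introduction}
\noindent
Systems of max-plus linear inequalities are a classical topic in optimization; see Butkovi\v{c}
\cite{Butkovic}.  Their solution sets, the tropical cones, have been studied as polyhedral complexes since the work
of Develin and Sturmfels \cite{DS}.  Unlike an ordinary cone, a tropical cone may have maximal cells of different
dimensions.  Those for which this does not happen are called \emph{pure}, and they behave well under lifting to
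Puiseux series \cite{DY}, \cite{AK}.  Develin and Yu conjectured that a tropical polytope is pure and
full-dimensional precisely when it can be cut out by half-spaces with apices in general position
\cite[Conjecture~2.11]{DY}.  Joswig and Loho settled this: general position is sufficient
\cite[Theorem~46]{JL}, but it is not necessary \cite[Example~47]{JL}.

Our subject is the proof of sufficiency.  In \cite{JL} a cell of the cone is realized as the projection of a face
of a weighted digraph polyhedron, and its dimension is computed from a characterization of covector graphs
\cite[Propositions~30, 38 and 42, Corollary~39]{JL}.  These steps rest on Gallai's theorem on potentials, on
Kleene stars, and on a study of the faces, dimensions and projections of such polyhedra.  Another route is that of
Allamigeon, Gaubert and Skomra \cite{AGS}, who treat the wider class of tropical Metzler spectrahedra.  They attach
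a directed hypergraph to a feasible point, exclude circulations for generic data, and obtain a direction into the
interior from Farkas' lemma.

The proof of Theorem~\ref{thm:pure} below uses neither the theory of digraph polyhedra nor any form of linear
programming duality.  We write the direction down.  The one outside fact behind it is that the nodes of an acyclic
digraph can be numbered increasingly along the arcs.  The argument allows infinite coefficients, and it only has to
exclude ties between two matchings which lie on opposite sides of the inequalities.

The ingredients have predecessors.  Moving a feasible point slightly into the interior is the strategy of
\cite{AGS}, which is the closest earlier argument we know.  Choosing one sector for each half-space, and splitting
a cycle into two optimal matchings, both occur in the proof in \cite{JL}; the second idea is already in
\cite[Proposition~24]{DS}.  Our digraph is a contracted variant of the tangent digraph of Allamigeon, Benchimol,
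Gaubert and Joswig \cite[\S3.1]{ABGJ}.  Acyclic patterns of zero entries are also familiar from the theory of
strongly regular matrices \cite[\S6.2]{Butkovic}.  Our contribution is to combine these ideas so that nothing else
is needed.

Section~\ref{sec:covectors} fixes the notation, and Section~\ref{sec:proof} contains the proof.  The rest of the
paper is not needed for it.  We show in which sense the hypothesis is optimal (Proposition~\ref{prop:sharp}), and we
verify a counter-example to the converse (Example~\ref{ex:polygon}).  Finally, Section~\ref{sec:duality} observes
that the Structure Theorem of Tropical Convexity, in the form reproved in \cite{JL}, can be read off from the same
notation.

\section{Covector graphs}\label{sec:covectors}
\subsection{Slacks and cells}
Throughout, $V=(v_{ij})$ is a $d{\times}n$-matrix over $\Tmin=\RR\cup\{\infty\}$ with a finite entry in each
column.  We view subsets of $[d]\times[n]$ as bipartite graphs between the \emph{rows} and the \emph{columns}.  For
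$x\in\RR^d$ put
\[
  m_j(x) \ = \ \max_{i\in[d]}\,(x_i-v_{ij}) \qquad\text{and}\qquad
  s_{ij}(x) \ = \ v_{ij}-x_i+m_j(x) \ \in \ [0,\infty] \enspace .
\]
We call $s_{ij}(x)$ the \emph{slack} of the edge $(i,j)$.  The edges of slack zero form the \emph{covector graph}
$T(x)$.  It records where each of the $n$ maxima is attained, and so it has no isolated column.  For a graph $G$
without isolated columns the set
\[
  X_G \ = \ \{x\in\RR^d \mid G\subseteq T(x)\}
\]
is a polyhedron.  The non-empty polyhedra of this form are the \emph{cells} of the \emph{covector decomposition}
of $\RR^d$.

\begin{lemma}\label{lem:cell}
  If $x$ lies in the relative interior of a cell $X_G$, then $X_G=X_{T(x)}$.
\end{lemma}
\begin{proof}
  On $X_G$ each $m_j$ is affine, and so each finite slack is a non-negative affine function.  If it vanishes at
  $x$, it vanishes on all of $X_G$.  Thus $X_G\subseteq X_{T(x)}$, and $G\subseteq T(x)$ gives the other inclusion.
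\end{proof}

\subsection{Tropical half-spaces}
A graph $\Psi\subseteq[d]\times[n]$ turns column $j$ into the inequality
\begin{equation}\label{eq:ineq}
  \max_{i:\,(i,j)\notin\Psi}(x_i-v_{ij}) \ \leq \ \max_{i:\,(i,j)\in\Psi}(x_i-v_{ij}) \enspace ,
\end{equation}
where $\max\emptyset=-\infty$.  This describes a \emph{max-tropical half-space} whose \emph{apex} is that column.
We write $\thalf(V,\Psi)$ for the set of $x\in\RR^d$ which satisfy \eqref{eq:ineq} for all $j$.  Notice that
\eqref{eq:ineq} holds if and only if some edge of $T(x)$ at $j$ lies in $\Psi$, and it holds strictly if and only
if all of them do.  In particular, $\thalf(V,\Psi)$ is a union of cells.  It is \emph{pure and full-dimensional} if
each of its maximal cells has dimension~$d$.  Here, as is implicit in \cite{JL}, the cone is understood to be
non-empty; general position does not guarantee this.

The \emph{tropical determinant} of the submatrix with rows $D$ and columns $N$, where $|D|=|N|\geq 1$, is the
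minimum of the weights $\sum_{(i,j)\in M}v_{ij}$ over the perfect matchings $M$ of $D\times N$.  The matrix $V$ is
\emph{tropically generic}, and the apices are in \emph{general position}, if each such minimum is finite and
attained only once.  We call $D\times N$ a \emph{conflict} of $(V,\Psi)$ if the minimum is finite and is attained
both by a matching contained in $\Psi$ and by a matching disjoint from $\Psi$.  A tropically generic matrix has no
conflict, whatever $\Psi$ is.

\section{Pure tropical cones}
\subsection{Breaking the ties}\label{sec:proof}

\begin{theorem}\label{thm:pure}
  Suppose that $(V,\Psi)$ has no conflict; for instance, let $V$ be tropically generic.  Then each cell of
  $\thalf(V,\Psi)$ is contained in a $d$-dimensional cell of $\thalf(V,\Psi)$.  So this cone, unless it is empty,
  is pure and full-dimensional.  Moreover, each of its points is a limit of points at which all inequalities
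  \eqref{eq:ineq} are strict.
\end{theorem}
\begin{proof}
  Let $x\in\thalf(V,\Psi)$.  For each column $j$ choose a row $\sigma(j)$ with $(\sigma(j),j)\in T(x)\cap\Psi$.
  Form a digraph on $[d]$ by drawing an arc $i\to\sigma(j)$, with label $j$, for each
  $(i,j)\in T(x)\setminus\Psi$.

  Suppose that it has a directed cycle, with node set $D$ and label set $N$.  A label determines the head of its
  arc, so the labels on the cycle are distinct.  Hence the pairs (head, label) form a perfect matching of
  $D\times N$ contained in $\Psi$, and the pairs (tail, label) form one disjoint from $\Psi$.  Both have total slack
  zero.  Slacks are non-negative, and the weight of any perfect matching of $D\times N$ is its total slack plus the
  constant $\sum_{i\in D}x_i-\sum_{j\in N}m_j(x)$.  So both matchings have minimal weight, which is a conflict.

  Thus the digraph is acyclic.  Number its nodes by a permutation $h=(h_1,\dots,h_d)$ of $[d]$ which increases
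  along the arcs.  Put $y=x+\varepsilon h$, where $\varepsilon>0$ and $d\varepsilon$ is less than each positive
  slack at $x$.  Then
  \[
    y_i-v_{ij} \ = \ m_j(x)-s_{ij}(x)+\varepsilon h_i \enspace .
  \]
  For fixed $j$ this has a unique maximizer $i$, namely the row with the largest number $h_i$ among those with
  $(i,j)\in T(x)$.  We have $(i,j)\in\Psi$, as otherwise the arc $i\to\sigma(j)$ would give $h_{\sigma(j)}>h_i$.
  Therefore
  \[
    T(y) \ \subseteq \ T(x)\cap\Psi \enspace .
  \]
  So $y$ is a strict solution, for arbitrarily small $\varepsilon$, and
  $X_{T(x)}\subseteq X_{T(y)}\subseteq\thalf(V,\Psi)$.  As the maximizers at $y$ are unique, $X_{T(y)}$ contains a
  neighborhood of $y$ and has dimension $d$.  By Lemma~\ref{lem:cell} each cell of the cone is of the form
  $X_{T(x)}$, and we are done.
\end{proof}

\subsection{The role of general position}
Give the entries in $\Psi$ a positive sign and the others a negative sign.  The two matchings which come from a
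cycle of length $\ell$ then yield terms of the determinant whose signs differ by the factor
$(-1)^{\ell}(-1)^{\ell-1}=-1$.  So the proof also covers the \emph{sign generic} systems of \cite{ABGJ}, in which no
finite tropical minor is attained by two terms of opposite signs.

The absence of conflicts passes to subsystems.  Among hypotheses with this property it is the weakest one which
gives the last claim of Theorem~\ref{thm:pure}.

\begin{proposition}\label{prop:sharp}
  The pair $(V,\Psi)$ has no conflict if and only if, for each $N\subseteq[n]$, every solution of the inequalities
  \eqref{eq:ineq} with $j\in N$ is a limit of strict solutions of these inequalities.
\end{proposition}
\begin{proof}
  One direction is Theorem~\ref{thm:pure}, applied to the columns in $N$.  For the other let $D\times N$ be a
  conflict, with minimal matchings $M\subseteq\Psi$ and $M'$ disjoint from $\Psi$, and discard the columns outside
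  $N$.  By Egerv\'ary's theorem \cite[Chapter~17]{Schrijver} there are reals $x_i$ and $z_j$ with
  $x_i-z_j\leq v_{ij}$ on $D\times N$ such that $\sum_{i\in D}x_i-\sum_{j\in N}z_j$ is the minimal weight of a
  perfect matching.  This forces equality on $M\cup M'$.  Choose the remaining coordinates of $x$ so small that
  $M\cup M'\subseteq T(x)\subseteq D\times N$.  Then $x$ is a solution, because of $M$.

  Let $y$ be so close to $x$ that $T(y)\subseteq T(x)$.  Pick $k\in D$ with $y_k-x_k$ maximal, and let $(k,j)$ be its
  edge in $M'$.  For $(i,j)\in T(y)$ we get
  \[
    y_i-v_{ij} \ = \ y_i-x_i+m_j(x) \ \leq \ y_k-x_k+m_j(x) \ = \ y_k-v_{kj} \enspace .
  \]
  Hence $(k,j)\in T(y)\setminus\Psi$, and $y$ is not a strict solution.
\end{proof}

Next we confirm that pureness does not imply the existence of a description in general position.  The example
follows the idea of \cite[Example~47]{JL}, which is to force two apices into special position.

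\begin{example}\label{ex:polygon}
  Let
  \[
    V \ = \ \begin{pmatrix}
      0 & \mathbf 0 & 0 & 0 & \mathbf 0\\
      \mathbf 0 & 1 & \mathbf{-1} & \infty & \infty\\
      \mathbf 0 & \mathbf 0 & \infty & \mathbf{-1} & 1
    \end{pmatrix} \enspace ,
  \]
  and let $\Psi$ consist of the bold entries.  In the coordinates $(0,a,b)$ on $\RR^3/\RR\1$ the inequalities read
  \[
    0\leq\max(a,b)\,,\qquad a-1\leq\max(0,b)\,,\qquad -1\leq a\,,\qquad -1\leq b\leq 1 \enspace .
  \]
  They define the polygon
  \[
    P \ = \ \{0\leq b\leq 1,\ -1\leq a\leq 1+b\} \ \cup \ \bigl([0,1]\times[-1,0]\bigr) \enspace ,
  \]
  which is bounded, pure and full-dimensional.  It is a tropical polytope by \cite[Theorem~1]{GK}, which says that
  finite intersections of tropical half-spaces are finitely generated.

  At each of the corners $p=(0,0,0)$ and $p=(0,1,0)$ the interior angle of $P$ exceeds $\pi$.  In any description
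  of $P$ by finitely many max-tropical half-spaces, $p$ is on the boundary of one of them, say with apex $c$.  If
  fewer than three of the terms $p_i-c_i$ were maximal, this half-space would agree near $p$ with an ordinary
  half-plane bounded by a line through $p$, and it could not contain $P$.  So $c=p$ modulo $\RR\1$.  Both corners
  therefore occur as apices.  Their first and third coordinates form a $2{\times}2$-matrix whose two matchings have
  the same weight.  Hence no description of $P$ is in general position.

  Nonetheless Theorem~\ref{thm:pure} applies to $(V,\Psi)$.  A matching inside $\Psi$ has weight at most $0$,
  whereas a matching outside $\Psi$ with two or more edges has weight at least $1$; so there is no conflict.  For
  instance, at $x=(0,1,-1)$ the digraph in the proof is the path $2\to1\to3$.  This gives $h=(2,1,3)$ and
  $y=(0,1-\varepsilon,-1+\varepsilon)$ modulo $\RR\1$.
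\end{example}

\section{Envelopes and duality}\label{sec:duality}
The result of this section is due to Develin and Sturmfels for finite matrices \cite[Theorem~1]{DS} and to Fink and
Rinc\'on in general \cite[Corollary~4.2]{FR}.  In \cite[Theorem~33 and Corollary~34]{JL} it is derived from weighted
digraph polyhedra.  The proof below uses the envelope of \cite{DS}, and its only point is that those polyhedra can
be avoided here, too.

The \emph{envelope} $\envelope(V)$ is the set of $(x,z)\in\RR^d\times\RR^n$ with $x_i-z_j\leq v_{ij}$ for all $i$ and
$j$.  We write $F_G$ for its face on which the inequalities indexed by $G$ are tight.  Let $\Sigma$ be the regular
subdivision of $\conv\{(e_i,e_j)\mid v_{ij}<\infty\}$ with heights $v_{ij}$.  We identify a cell of $\Sigma$ with the
graph $G$ which indexes its vertices, and $\dim G$ is the dimension of that cell.  Finally, $\tcone(V)$ consists of
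the vectors with coordinates $\min_j(\lambda_j+v_{ij})$ for $\lambda\in\Tmin^n$.

\begin{theorem}[Structure Theorem of Tropical Convexity]\label{thm:structure}
  The map $G\mapsto X_G$ is an inclusion-reversing bijection from the cells of $\Sigma$ without isolated columns to
  the cells of the covector decomposition.  The face $F_G$ projects affinely isomorphically onto $X_G$, and
  $\dim X_G+\dim G=d+n-1$.  Moreover, $X_G\subseteq\tcone(V)$ if and only if $G$ has no isolated row either, that is,
  if and only if $G$ meets the relative interior of $\Delta_{d-1}\times\Delta_{n-1}$.
\end{theorem}
\begin{proof}
  The affine functions on the points $(e_i,e_j)$ are the functions $(i,j)\mapsto x_i-z_j$.  So, by the definition of
  a regular subdivision, the cells of $\Sigma$ are the graphs $\{(i,j)\mid x_i-z_j=v_{ij}\}$ for
  $(x,z)\in\envelope(V)$.  Now $(x,z)\in\envelope(V)$ means $z\geq m(x)$, and column $j$ is not isolated exactly if
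  $z_j=m_j(x)$.  Hence the cells of $\Sigma$ without isolated columns are the graphs $T(x)$.  The first claim follows
  from Lemma~\ref{lem:cell}, since $X_{T(y)}\subseteq X_{T(x)}$ is equivalent to $T(x)\subseteq T(y)$.

  For $G=T(x)$ the same observation shows that $F_G$ is the graph of the function $m$ on $X_G$, where $m$ is affine.
  As $G$ indexes all inequalities which are tight at $(x,m(x))$, the codimension of $F_G$ is the rank of the vectors
  $(e_i,-e_j)$ with $(i,j)\in G$.  This rank is $\dim G+1$.

  If $x_i=\min_j(\lambda_j+v_{ij})$ for all $i$, then $\lambda\geq m(x)$, and so
  $0\leq\min_j s_{ij}(x)\leq\min_j(\lambda_j+v_{ij})-x_i=0$.  Thus $T(x)$ has no isolated row.  Conversely, if $T(x)$
  has no isolated row, then $\lambda=m(x)$ exhibits $x$ as a point of $\tcone(V)$.  The last claim follows because
  $G$ is contained in the covector graph of each point of $X_G$ and is equal to one of them.
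\end{proof}

\section{Concluding remarks}
\noindent
The proof of Theorem~\ref{thm:pure} is an algorithm.  From any feasible point it produces a strictly feasible one,
or else a conflict, with $O(dn)$ arithmetic operations and comparisons.  Example~\ref{ex:polygon} shows that more
tropical polytopes have a description without conflicts than have one in general position.  This suggests the
following variant of the question of Develin and Yu.
\begin{problem}
  Which pure and full-dimensional tropical polytopes have a half-space description without conflicts?
\end{problem}

\end{document}
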